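\documentclass[letterpaper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vlined,ruled]{algorithm2e}
\usepackage[hmargin=1in,vmargin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\freps}{\frac{1}{\eps}}
\newcommand{\frepse}[1]{\frac{1}{\eps^{#1}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ot}{\widetilde{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\title{A Simpler FPTAS for the Unbounded Knapsack Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Unbounded Knapsack Problem (UKP), each of $n$ given items may be packed
any number of times. Jansen and Kraft proved that a solution of profit at least
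$(1-\eps)\OPT(I)$ can be found in time $O(n+\frepse{2}\log^3\freps)$ and space
$O(n+\freps\log^2\freps)$. We give a short and self-contained proof of their
theorem. Our algorithm is a single dynamic program that glues partial solutions
together in pairs and drops one binary digit of their profits in every round.
Its analysis rests on one observation: if the partial solutions are paired by
parity, at most one pair per round loses any profit. The proof even yields the
better bounds $O(n+\frepse{2}\log\freps)$ for the time and
$O(n+\freps\log\freps)$ for the space.
\end{abstract}

\section{Introduction}
In the Unbounded Knapsack Problem (UKP), we are given a knapsack of size $1$ and
a set $I$ of items $a_1,\ldots,a_n$. Item $a_j$ has the profit $p_j>0$ and the
size $s_j\in(0,1]$, and its supply is unlimited. The optimum is thus
\[
 \OPT(I)=\max\Big\{\sum_{j=1}^n p_jx_j \ \Big|\
 \sum_{j=1}^n s_jx_j\le 1,\ x_j\in\{0,1,2,\ldots\}\Big\}\enspace.
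\]
Requiring $x_j\in\{0,1\}$ gives the 0-1 Knapsack Problem (0-1 KP). A fully
polynomial time approximation scheme (FPTAS) takes $I$ and $\eps\in(0,1)$ and
returns a feasible solution of profit at least $(1-\eps)\OPT(I)$, in time
polynomial in the input length and $\freps$.

\subsection{Known Results}
The first FPTAS for UKP goes back to Ibarra and Kim~\cite{IK75}.
Lawler~\cite{Law79} reached the running time $O(n+\frepse{3})$ with space
$O(n+\frepse{2})$. Jansen and Kraft~\cite{JK18} lowered these bounds to
$O(n+\frepse{2}\log^3\freps)$ and $O(n+\freps\log^2\freps)$. They glue items of
similar profit together until one item per profit class suffices. After two
special cases have been excluded and an auxiliary item has been added, an
approximate dynamic program selects among the glued items, and the remaining
capacity is filled greedily.

The simplest earlier FPTAS of nearly quadratic running time that we know of is
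due to Bringmann and Cassis~\cite[Section~5.2]{BC22}. They eliminate the items
of small profit or small size and then square the profit function
$O(\log\freps)$ times with Chan's approximate
$(\max,+)$-convolution~\cite{Chan18}, which in turn computes an exact
convolution for each profit scale. If an exact convolution of length $N$ takes
time $T(N)$, their running time is $\Ot(n+T(\freps))$, where $\Ot$ hides
polylogarithmic factors. By our count, a direct implementation with the naive
convolution needs time $O(n+\frepse{2}\log^5\freps)$. With convolution based on
Williams' min-plus matrix product~\cite{Wil18}, they obtain
$\Ot(n+\eps^{-2}/2^{\Omega(\sqrt{\log(1/\eps)})})$.

For 0-1 KP, the running time $\Ot(n+\frepse{2})$ was achieved with considerably
more involved methods by Chen, Lian, Mao and Zhang~\cite{CLMZ24} and by
Mao~\cite{Mao24}. Recently, Alman and Vassilevska Williams~\cite{AV26} found a
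truly subquadratic algorithm for $(\min,+)$-convolution of polynomially bounded
integers, which has led to subquadratic approximation schemes for
0-1 KP~\cite{CLMZ26}.

\subsection{Our Result}
We prove the theorem of Jansen and Kraft \cite[Theorem~1]{JK18} in the following
stronger form.

\begin{theorem}\label{thm:main}
UKP has a deterministic FPTAS that runs in time $O(n+\frepse{2}\log\freps)$ and
uses space $O(n+\freps\log\freps)$.
\end{theorem}

Our aim is the simplicity of the proof, which uses no outside result. We do not
compete with the dependence on $\eps$ that fast convolution algorithms provide.

The savings carry over to the applications in \cite[Subsection~1.2]{JK18}.
Suppose that UKP with $d\in O(\freps\log\freps)$ items can be solved with
accuracy $\Theta(\eps)$ in time $K\in\Omega(\frepse{2})$. As stated there, the
asymptotic schemes for Bin Packing~\cite{JK12} and Strip Packing~\cite{BDJRT11}
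then run in time $O(K\frepse{3}\log\freps+n\log\freps)$ and
$O(d(\frepse{2}+\ln d)\max\{K,d\ln\ln\frac{d}{\eps}\}+n\log n)$, respectively.
We may now insert $K\in O(\frepse{2}\log\freps)$.

\begin{corollary}
These schemes can be implemented in time $O(\frepse{5}\log^2\freps+n\log\freps)$
for Bin Packing and $O(\frepse{5}\log^2\freps+n\log n)$ for Strip Packing.
\end{corollary}

\subsection{Techniques}
Three ingredients are taken from earlier work. Items of small profit are replaced
by bundles of copies (cf.~\cite{JK18,BC22}). Every profit is rounded to the form
$2^k\cdot i$ with a \emph{level} $k\in O(\log\freps)$ and an \emph{index}
$i\in O(\freps)$, as done by Lawler~\cite{Law79}. Finally, two objects of
level~$k$ are glued to one of level~$k+1$, which is the central idea of Jansen
and Kraft~\cite{JK18}. (Exact algorithms that build a solution from two halves
can be found in~\cite{AT19,JR18}.)

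The difference lies in the error analysis. In~\cite{JK18}, the pairs are
arbitrary and each of them is charged a rounding error, so that the precision has
to be $\eps/\log\freps$. However, gluing just takes the average of two indices,
and the average of two integers of equal parity is an integer. We therefore pair
the parts of a near-optimal solution by parity. Then \emph{at most one pair per
level is rounded}, no matter how many pairs there are, and the errors form a
geometric series. A part without a partner is glued to the empty set and moves up
with the others. In the end, the whole solution is a single object of the top
level, and it can be read off the last table.

Compared with~\cite{JK18}, the second dynamic program thus disappears, together
with its dominance tests, the auxiliary item, the special cases and the greedy
completion. Compared with~\cite{BC22}, there is no approximate convolution and no
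preprocessing of sizes, and every profit scale is visited only once.

Removing one binary digit at a time with geometrically growing errors is a
familiar device in discrepancy theory~\cite{LSV86}, and our count of the objects
per level is the one behind L.\,G.~Kraft's inequality for prefix
codes~\cite{Kra49}. We are not aware of an earlier use of the parity pairing in
an FPTAS for UKP.

\section{Preliminaries}
For a multiset $V$, we write $p(V)$ and $s(V)$ for its total profit and size,
counted with multiplicities. The \emph{efficiency} of $a_j$ is $p_j/s_j$. We use
the model of~\cite{JK18}: arithmetic operations, including rounding to an
integer, and logarithms take constant time. Let
\[
 \kappa:=\Big\lceil\log_2\frac{8}{\eps}\Big\rceil
 \quad\text{and}\quad m:=2^\kappa\enspace,
 \qquad\text{so that}\quad \frac{8}{\eps}\le m<\frac{16}{\eps}\enspace.
\]
Multiplying all profits by the same factor does not affect approximation ratios.
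This justifies the following normalization.

\begin{assumption}\label{ass:scale}
The largest efficiency of an item is $m^2$.
\end{assumption}

\begin{lemma}\label{lem:opt}
We have $\frac12m^2\le\OPT(I)\le m^2$.
\end{lemma}
\begin{proof}
Every feasible solution $V$ satisfies $p(V)\le m^2s(V)\le m^2$. If $a_j$ is a
most efficient item, then $\lfloor 1/s_j\rfloor\ge 1/(2s_j)$ copies of it fit,
and their profit is at least $p_j/(2s_j)=\frac12m^2$.
\end{proof}

\section{Rounding the Items}
An item $a_j$ is \emph{small} if $p_j<m$ and \emph{large} otherwise. Its
\emph{bundle} $b_j$ consists of $\lceil m/p_j\rceil$ copies of~$a_j$. A large
item is therefore its own bundle, and the bundle of a small item has a profit in
$[m,2m)$. In both cases, $m\le p(b_j)\le m^2$ holds.

\begin{definition}
The \emph{level} and the \emph{index} of a bundle $b$ are
\[
 k(b):=\Big\lfloor\log_2\frac{p(b)}{m}\Big\rfloor\in\{0,\ldots,\kappa\}
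 \quad\text{and}\quad
 i(b):=\Big\lfloor\frac{p(b)}{2^{k(b)}}\Big\rfloor\in\{m,\ldots,2m-1\}\enspace.
\]
Its \emph{rounded profit} is $r(b):=2^{k(b)}i(b)$. For a multiset $V$ of bundles,
$r(V)$ denotes the sum of their rounded profits.
\end{definition}

The definition directly gives
\begin{equation}\label{eq:round}
 0\le p(b)-r(b)<2^{k(b)}\le\frac{p(b)}{m}\enspace.
\end{equation}

\begin{lemma}\label{lem:bundles}
There is a multiset $V$ of bundles with $s(V)\le1$ and $r(V)\ge\OPT(I)-3m$.
\end{lemma}
\begin{proof}
Take an optimal solution. If it contains small items, let $v$ be their total size
and $b$ the bundle of the most efficient one among them. Their total profit is at
most $\frac{v}{s(b)}\,p(b)$. Replacing them by $\lfloor\frac{v}{s(b)}\rfloor$
copies of $b$ does not increase the size and loses less than $p(b)<2m$. We obtain
a multiset $V$ of bundles with $s(V)\le1$ and $p(V)\ge\OPT(I)-2m$. By
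\eqref{eq:round} and Lemma~\ref{lem:opt}, we have $p(V)-r(V)\le p(V)/m\le m$.
\end{proof}

\section{A Solution That Consists of One Block}
We now glue bundles together to larger objects.

\begin{definition}\label{def:block}
A \emph{block} is a multiset of items, labeled with a level
$k\in\{0,\ldots,\kappa\}$ and an index $i\in\{0,\ldots,2m-1\}$, that can be
obtained by the following rules.
\begin{enumerate}
 \item For every $k$, the empty set is a block of level $k$ and index $0$.
 \item Every bundle $b$ is a block of level $k(b)$ and index $i(b)$.
 \item Two (possibly equal) blocks $B,B'$ of the same level $k<\kappa$ with the
 indices $i,i'$ can be \emph{glued} to a block $B\oplus B'$ of level $k+1$ and
 index $\lfloor\frac{i+i'}{2}\rfloor$. The multiplicities of the items are added.
\end{enumerate}
A block $B$ of level $k$ and index $i$ has the rounded profit $r(B):=2^k i$.
\end{definition}

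Gluing adds the sizes and the profits, while the rounded profits satisfy
\begin{equation}\label{eq:glue}
 r(B\oplus B')=
 \begin{cases}
  r(B)+r(B')     & \text{if $i+i'$ is even,}\\
  r(B)+r(B')-2^k & \text{if $i+i'$ is odd.}
 \end{cases}
\end{equation}
By \eqref{eq:round}, \eqref{eq:glue} and induction, every block $B$ satisfies
$r(B)\le p(B)$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:pairing}
For every multiset $V$ of bundles with $s(V)\le1$, there is a block $B$ of level
$\kappa$ with $s(B)=s(V)$ and $r(B)\ge r(V)-m$.
\end{lemma}
\begin{proof}
We regard the bundles in $V$ as blocks and carry out the following round for
$k=0,\ldots,\kappa-1$. Take all current blocks of level $k$, and add an empty
block of level $k$ if their number is odd. Line them up so that those with an odd
index come first. Then glue the first to the second, the third to the fourth, and
so on.

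At most one of these pairs consists of an odd and an even index. By
\eqref{eq:glue}, round $k$ therefore decreases the total rounded profit by at
most $2^k$. All rounds together lose at most $\sum_{k<\kappa}2^k<m$, and they
preserve the total size.

Only blocks of level $\kappa$ are left at the end, and it remains to count them.
Let $n_k$ be the number of bundles of level $k$ in $V$, and let $N_k$ be the
number of blocks of level $k$ after the first $k$ rounds. Then $N_0=n_0$ and
$N_{k+1}=\lceil N_k/2\rceil+n_{k+1}$. Since
$\lceil\lceil x\rceil/2\rceil=\lceil x/2\rceil$ for all real $x$, induction yields
\[
 N_k=\Big\lceil 2^{-k}\sum_{\ell=0}^{k}2^\ell n_\ell\Big\rceil\enspace.
\]
By \eqref{eq:round} and Lemma~\ref{lem:opt}, we have
$\sum_{\ell=0}^{\kappa}2^\ell n_\ell\le p(V)/m\le m=2^\kappa$. Hence
$N_\kappa\le1$. We choose the only remaining block as $B$ (or the empty block if
$V$ is empty).
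\end{proof}

\section{The Algorithm}
It now suffices to find a smallest block for every level and index.
Algorithm~\ref{alg:main} does so by exact dynamic programming. Whenever it assigns
a finite value to an entry $D_k[i]$, it also records where this value comes from:
the empty block, a bundle, or two entries of $D_{k-1}$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{Item set $I$, accuracy $\eps$}
\KwOut{A feasible multiset of items}
Compute $\kappa$ and $m$, and scale the profits as in Assumption~\ref{ass:scale}\;
\For{$k=0,\ldots,\kappa$}{
  $D_k[0]:=0$, and $D_k[i]:=\infty$ for $i=1,\ldots,2m-1$\;}
\For{$b\in\{b_1,\ldots,b_n\}$}{
  $D_{k(b)}[i(b)]:=\min\{D_{k(b)}[i(b)],\ s(b)\}$\;}
\For{$k=0,\ldots,\kappa-1$}{
  \For{$i,i'\in\{0,\ldots,2m-1\}$}{
    $h:=\lfloor(i+i')/2\rfloor$\;
    $D_{k+1}[h]:=\min\{D_{k+1}[h],\ D_k[i]+D_k[i']\}$\;}}
Find the largest $i^*$ with $D_\kappa[i^*]\le1$\;
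Backtrack from $D_\kappa[i^*]$ and return the corresponding block $B^*$\;
\caption{The FPTAS}\label{alg:main}
\end{algorithm}

\begin{lemma}\label{lem:dp}
The final value of $D_k[i]$ is the smallest size of a block of level $k$ and
index $i$, or $\infty$ if there is no such block.
\end{lemma}
\begin{proof}
We use induction on $k$. The first two loops try all blocks given by Rules~1
and~2 of Definition~\ref{def:block}, which settles $k=0$. For $k>0$, every other
block is glued from two blocks of level $k-1$. For given indices $i,i'$, these
two can be chosen independently of each other, so their smallest total size is
$D_{k-1}[i]+D_{k-1}[i']$. The third loop tries all pairs $i,i'$ after $D_{k-1}$
has become final.
\end{proof}

\begin{theorem}\label{thm:quality}
The output $B^*$ of Algorithm~\ref{alg:main} is feasible and satisfies
$p(B^*)\ge(1-\eps)\OPT(I)$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:bundles} and~\ref{lem:pairing}, there is a block $B$ of level
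$\kappa$ with $s(B)\le1$ and $r(B)\ge\OPT(I)-4m$. By Lemma~\ref{lem:dp}, $B^*$
has the largest index among the blocks of level $\kappa$ and size at most $1$.
Thus $B^*$ is feasible, and
\[
 p(B^*)\ge r(B^*)\ge r(B)\ge\OPT(I)-4m\ge(1-\eps)\OPT(I)\enspace.
\]
The last step uses $4m\le\frac{\eps}{2}m^2\le\eps\,\OPT(I)$, which follows from
$m\ge\frac{8}{\eps}$ and Lemma~\ref{lem:opt}.
\end{proof}

\begin{theorem}\label{thm:time}
Algorithm~\ref{alg:main} runs in time $O(n+\frepse{2}\log\freps)$ and uses space
$O(n+\freps\log\freps)$.
\end{theorem}
\begin{proof}
A bundle is represented by its item and its multiplicity, so the scaling and the
second loop take time $O(n)$. The tables have $2m(\kappa+1)$ entries, each with a
record of constant size. The third loop performs $4m^2\kappa$ updates. The
backtracking traverses a binary tree of height at most $\kappa$, which has fewer
than $2m$ nodes. At a leaf that is a bundle $b_j$, it adds $\lceil m/p_j\rceil$
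to the multiplicity of $a_j$ in the output. Altogether, we need time
$O(n+m^2\kappa)$ and space $O(n+m\kappa)$, where $m<\frac{16}{\eps}$ and
$\kappa=\log_2m$.
\end{proof}

Theorems~\ref{thm:quality} and~\ref{thm:time} together prove
Theorem~\ref{thm:main}.

\section{Concluding Remarks}
The algorithm itself never sorts by parity. It tries all pairs, so the analysis is
free to choose the pairing that loses the least. This freedom is what allows a
precision of $\Theta(\eps)$ on all levels at once.

Lemma~\ref{lem:pairing} only rearranges a given solution and does not need the
unlimited supply of items. The dynamic program does need it, because two blocks
that are glued together may contain the same item. The method therefore does not
directly apply to 0-1 KP. We leave open whether an equally elementary FPTAS for
UKP can achieve the running time $O(n+\frepse{2})$.

\end{document}
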